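# A Short Proof of Factor Three for Edit Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorbachev proved that a 3-approximate alignment of two strings of total length $N$ can be found in $\tilde O(N^{11/6})$ randomized time for unit costs, and in $\tilde O(N^{40/21})$ time for metric costs. We give a simpler proof of both theorems and lower the running times to $\tilde O(N^{7/4})$ and $\tilde O(N^{9/5})$. The unit-cost algorithm draws two random samples and runs one dynamic program. It needs no hierarchical search, center correction, or accuracy parameter. Apart from textbook dynamic programming, the only algorithmic result we import is Schmidt's data structure for distances in grid graphs.

## 1 Introduction

How many insertions, deletions, and substitutions does it take to turn a string $X$ into a string $Y$? This number, the edit distance $\mathsf{ed}(X,Y)$, can be computed in $O(N^2)$ time, where $N=|X|+|Y|$ [WF74]. Under the Strong Exponential Time Hypothesis, no exact algorithm achieves a smaller exponent [BI15].

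Chakraborty, Das, Goldenberg, Koucký, and Saks [CDGKS18] obtained a constant factor in truly subquadratic time, building on the use of the triangle inequality in [BEGHS18]. Andoni [And18, And20] and Goldenberg, Rubinstein, and Saha [GRS20] reached factor $3+\varepsilon$. Gorbachev [Gor26] removed the $\varepsilon$, in $\tilde O(N^{11/6})$ time. Throughout, $\tilde O$ suppresses polylogarithmic factors in $N$.

In another direction, Mao and Rubinstein [MR26] gave a $(1+\varepsilon)$-approximation in $N^2/2^{\log^{\Omega(1)}N}$ time. A recent preprint [OAI26] announces a $(1+\varepsilon)$-estimate of the unit-cost distance in $N^{1+o(1)}$ expected time. We use neither result. Our aim is a short argument for factor three that produces an alignment and extends to all metrics.

**Sketch of the earlier algorithms.** Cut $X$ into blocks $U_i$, and let $d_i$ be the cost that an optimal alignment pays on $U_i$. Each block is assigned a *center*, the nearest string in a small preprocessed collection. Its distance from the center is its *radius* $r_i$. Aligning the block through its center, called *routing*, is fast and adds at most $2r_i$ to the cost. Factor three therefore follows if the routed blocks have total radius at most $\sum_i d_i$.

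The obstacle is the *critical* blocks, those with $d_i<r_i$. A sampling search over a binary tree locates most of them in $Y$, and the ones it misses cause the extra $\varepsilon$. Gorbachev makes the search very accurate and offsets the remaining loss by moving each center slightly toward its block.

**How exact bands pay for the missed blocks.** A block that is aligned exactly leaves its allowance of $2d_i$ unspent. We use these allowances to pay for the missed blocks.

We sample blocks so that the critical radius between consecutive sampled critical blocks is at most a threshold $\beta$. From each plausible location of a sampled block, we run the exact dynamic program in a diagonal band. The band is wide and long enough that the optimal alignment cannot leave it without first paying more than $2\beta$. So either we follow the alignment exactly up to the next sampled critical block, or we have saved enough to route everything until then.

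We write *with high probability* for probability at least $1-N^{-c}$, where $c$ is any constant chosen in advance.

**Theorem 1.1 (Unit costs).** *Given strings $X,Y$ of total length $N$, a randomized algorithm outputs an alignment in $\tilde O(N^{7/4})$ worst-case time. With high probability, its cost is at most $3\,\mathsf{ed}(X,Y)$.*

### 1.1 Metric-Weighted Edit Distance

Let $w$ be a metric on the alphabet together with a gap symbol $\bot$. Pairing $a$ with $b$ costs $w(a,b)$, and inserting or deleting $a$ costs $w(a,\bot)$. The least cost of an alignment is $\mathsf{ed}^w(X,Y)$.

Kuszmaul [Kus19] gave polynomial approximation factors for this problem. Mader, Tavasoli, and Wang [MTW26] and Das, Kipouridis, and Kociumaka [DKK26] achieved $3+\varepsilon$ in truly subquadratic time. Gorbachev's $\tilde O(N^{40/21})$-time 3-approximation calls the algorithm of [DKK26]. It also imports that paper's rectangle decomposition, target candidates, short representatives, and sparse search. Our charging argument works for metrics without any of these.

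**Theorem 1.2 (Metric costs).** *Given strings $X,Y$ of total length $N$ and a constant-time oracle for a metric $w$, a randomized algorithm outputs an alignment in $\tilde O(N^{9/5})$ worst-case time. With high probability, its cost is at most $3\,\mathsf{ed}^w(X,Y)$.*

Since $7/4<9/5<11/6<40/21$, these statements imply both main theorems of [Gor26]. We do not revisit its non-metric results.

### 1.2 What Is Borrowed

- Sampled centers and radii are due to Andoni [And18, And20].
- Locating a sampled block and extending along its diagonal comes from [CDGKS18], and resembles the seed-and-extend heuristic of BLAST [AGMML90]. Sampling in proportion to the radius appears in [DKK26].
- Lemma 2.2 is the standard propagation technique, used in this setting by [Gor26]; see also [Tis13].
- Measuring positions by mass comes from [MTW26, DKK26]. Lemma 4.1 is a deterministic variant of the threshold estimates in [Kus19, MTW26].
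- In the metric case we absorb a rounding error with a small saving below three. This follows the spirit of [Gor26], but the saving is obtained differently.

Our contribution is the rule for how long a band lasts, together with the charging argument of Lemma 3.2.

### 1.3 Paper Organization

Section 2 sets up notation and the propagation tool. Section 3 proves Theorem 1.1. Section 4 reuses its two lemmas to prove Theorem 1.2.

## 2 Preliminaries

**Strings and edit distance.** Let $m=|X|$ and $n=|Y|$. We assume that both strings are nonempty, that $X\ne Y$, and that $N$ exceeds a suitable constant, since the other cases are trivial. We write $Y[p,q)$ for the substring at positions $p,\dots,q-1$.

In this section the costs form an arbitrary metric $w$, and we omit the superscript in $\mathsf{ed}^w$. The function $\mathsf{ed}$ is then a metric on strings. Arithmetic and comparisons on costs take constant time.

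**Alignment graph.** The vertices are the pairs $(x,y)$ with $0\le x\le m$ and $0\le y\le n$; we call $x$ the *column* and $y$ the *row*. Edges from $(x,y)$ to $(x+1,y)$, $(x,y+1)$, and $(x+1,y+1)$ cost $w(X[x],\bot)$, $w(\bot,Y[y])$, and $w(X[x],Y[y])$, respectively. Alignments are the paths from $(0,0)$ to $(m,n)$.

The *mass* of a character is $\mu(a)=w(a,\bot)$, and the mass of a string is the sum over its characters. The *offset* of a vertex is
$$\phi(x,y)=\mu(Y[0,y))-\mu(X[0,x)).$$
For unit costs, mass is length and $\phi(x,y)=y-x$. Since $|\mu(a)-\mu(b)|\le w(a,b)$, every edge changes the offset by at most its cost. Hence
$$\text{a path of cost } c \text{ changes the offset by at most } c. \tag{1}$$

Let $\delta(U,B)$ be the least distance from $U$ to a substring of $B$. The usual dynamic program, with free start and end rows, finds this value and a minimizing substring in $O((|U|+1)(|B|+1))$ time [Sel80].

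**Propagation.** We use the following published result.

**Theorem 2.1 ([Sch98]).** *For strings $F,Y$ and nonnegative real edit costs, one can build in $\tilde O((|F|+1)(|Y|+1))$ deterministic time a data structure that returns any value $\mathsf{ed}(F,Y[p,q))$ in $\tilde O(1)$ time.*

Let $I$ be an interval of rows carrying values $v[p]\in\mathbb R\cup\{\infty\}$. To *propagate* $v$ through a string $C$ is to compute, for every $q\in I$, the value and a minimizer of
$$\min_{p\in I,\ p\le q}\ \{v[p]+\mathsf{ed}(C,Y[p,q))\}.$$
Ordinary dynamic programming takes $O((|C|+1)|I|)$ time for this.

**Lemma 2.2.** *After preprocessing a substring $B$ of $Y$ in $\tilde O((|B|+1)N)$ time, we can propagate through any substring of $B$, on any interval $I$, in $\tilde O(|I|)$ time.*

*Proof.* Apply Theorem 2.1 to the empty string and to every dyadic substring $F=B[a2^\ell,(a+1)2^\ell)$. These have total length $O(|B|\log N)$. Any substring of $B$ is a concatenation of $O(\log N)$ of them, and we can propagate through these one after another. So consider a single $F$, and let $A(p,q)=\mathsf{ed}(F,Y[p,q))$.

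Discard every $p$ with $v[p]=\infty$, and answer $\infty$ for each $q$ smaller than all remaining $p$. For $p'<p\le q<q'$, the paths realizing $A(p,q)$ and $A(p',q')$ meet by planarity. Exchanging their tails gives
$$A(p',q)+A(p,q')\le A(p,q)+A(p',q').$$
Thus, if $p$ is strictly better than $p'$ for $q$, it is also strictly better for $q'$. The smallest minimizer is therefore nondecreasing in $q$. Find it for the middle $q$ by scanning, split the candidates there, and recurse on both halves. This uses $O(|I|\log N)$ queries. ∎

**Amplification.** It suffices to succeed with probability $3/4$ within the claimed time bound *in expectation*. A run stopped at eight times that bound still succeeds with probability at least $5/8$, by Markov's inequality. We make $O(\log N)$ independent runs and return the cheapest alignment found. A run that finds no alignment returns the one that deletes $X$ and inserts $Y$.

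## 3 The Unit-Cost Algorithm

We take $W=T=\lceil N^{1/4}\rceil$, keeping two letters because Section 4 gives them different values. Put
$$\lambda=\lceil 6\ln N\rceil,\qquad k=\lambda T,\qquad \beta=2\lambda TW.$$

### 3.1 Proof Overview

Cut $X$ into blocks $U_i=X[x_i,x_{i+1})$ for $0\le i<R$, each of length $W$ except for a possibly shorter last block.

For the analysis, fix an optimal path, of cost $d=\mathsf{ed}(X,Y)$. Split it at vertices $(x_i,p_i)$, with $p_0=0$ and $p_R=n$. *Piece* $i$ aligns $U_i$ with $V_i=Y[p_i,p_{i+1})$ at cost $d_i=\mathsf{ed}(U_i,V_i)$, and $\sum_i d_i=d$.

Each block will receive a center $C_i$ and a radius $r_i=\mathsf{ed}(U_i,C_i)$. For every string $V$, the triangle inequality gives
$$\mathsf{ed}(U_i,V)\ \le\ r_i+\mathsf{ed}(C_i,V)\ \le\ \mathsf{ed}(U_i,V)+2r_i. \tag{2}$$
We will capture some pieces exactly inside bands, and show that the remaining blocks have total radius at most $d$.

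We write $r(S)=\sum_{i\in S}r_i$ and $r[a,b)=\sum_{a\le i<b}r_i$, and define $d[a,b)$ in the same way.

### 3.2 Sampling Centers

For $0\le j\le n/W$, let $y_j=jW$ and define the *segment*
$$B_j=Y[y_j,\min\{n,y_j+3W\}).$$
Form a *pool* containing the empty string and, independently with probability $1/T$, each segment. Preprocess every pool string by Lemma 2.2.

Let $C_i$ be a string nearest to $U_i$ among all substrings of pool strings. The empty string guarantees $r_i\le W$.

### 3.3 Placing the Exact Bands

Make each block $h$ a *probe* independently with probability $r_h/(TW)$. For a probe $h$, compute $\delta(U_h,B_j)$ for all $j$ and take the $k$ nearest segments. Break ties by index, and take all segments if there are fewer than $k$. For each selected segment $B_j$, create the *anchor* $(h,\phi(x_h,y_j))$. Also create the anchor $(0,0)$.

An anchor $(h,\Delta)$ is *alive* at block $i$ if
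$$h\le i\qquad\text{and}\qquad r[h,i+1)\le3\beta.$$
In that case, its *band* at block $i$ is the subgraph of the alignment graph induced by the vertices $(x,y)$ with
$$x_i\le x\le x_{i+1}\qquad\text{and}\qquad|\phi(x,y)-\Delta|\le3\beta.$$

### 3.4 Computing the Alignment

The *shortcut graph* has two kinds of edges from $(x_i,p)$ to $(x_{i+1},q)$, where $p\le q$:

- a *routing shortcut* of weight $r_i+\mathsf{ed}(C_i,Y[p,q))$;
- for each band at block $i$ that connects the two vertices, a *band shortcut* weighted by their distance inside that band.

We do not list these edges. Let $v_i[p]$ be the distance from $(0,0)$ to $(x_i,p)$ in the shortcut graph, so $v_0[0]=0$ and $v_0[p]=\infty$ for $p>0$. To obtain $v_{i+1}$, propagate $v_i+r_i$ through $C_i$ by Lemma 2.2. Then run the ordinary dynamic program inside each band at block $i$, starting from the values $v_i$. Take entrywise minima and record minimizers.

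Tracing back from $v_R[n]$ gives rows $0=q_0\le\dots\le q_R=n$. Align each $U_i$ optimally with $Y[q_i,q_{i+1})$ and output the concatenation. Every shortcut weighs at least the distance between its two substrings, so the output costs at most $v_R[n]$.

### 3.5 The Approximation Factor

Call block $h$ *critical* if $d_h<r_h$. We need one geometric property.

> **(P)** If $h$ is critical, then $V_h$ is a substring of a segment $B_j$ with $|\phi(x_h,y_j)-\phi(x_h,p_h)|\le W$.

Indeed, $|V_h|\le|U_h|+d_h<2W$ by (1), so $j=\lfloor p_h/W\rfloor$ works.

**Lemma 3.1 (Sampling).** *With probability at least $7/8$, both of the following hold.*

*(a) Every critical probe $h$ has an anchor $(h,\Delta)$ with $|\Delta-\phi(x_h,p_h)|\le W$.*

*(b) In every interval of blocks without a critical probe, the critical blocks have total radius at most $\beta/2$.*

*Proof.* (a) Fix a block $h$. We claim that, except with probability $N^{-6}$, every segment with $\delta(U_h,B_j)<r_h$ is among its $k$ nearest. This is trivial if there are fewer than $k$ segments. Otherwise it holds whenever the pool contains one of the $k$ nearest, which fails with probability $(1-1/T)^k\le e^{-\lambda}\le N^{-6}$.

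If $h$ is critical, the segment in (P) has $\delta(U_h,B_j)\le d_h<r_h$. So if $h$ is a probe, this segment yields the required anchor.

(b) Condition on the pool, which determines the radii and the critical blocks. Suppose the critical blocks of an interval have total radius above $\beta/2=\lambda TW$. None of them is a probe with probability
$$\prod_i\Bigl(1-\frac{r_i}{TW}\Bigr)\le e^{-\lambda}\le N^{-6},$$
where the product is over those blocks.

A union bound over at most $N$ blocks and $N^2$ intervals completes the proof. ∎

**Lemma 3.2 (Charging).** *If (a) and (b) hold, there is a set $S$ of blocks with $r(S)\le d$ such that, for every $i\notin S$, piece $i$ lies in a band at block $i$.*

*Proof.* Cut the sequence of blocks just before each critical probe, and consider one resulting nonempty interval $[h,h')$. Either $h=0$ or $h$ is a critical probe. In both cases there is an anchor $(h,\Delta)$ with $|\Delta-\phi(x_h,p_h)|\le W$.

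By (b), the critical blocks of $[h,h')$ have total radius at most $r_h+\beta/2\le\beta$. Every other block has $r_i\le d_i$. Hence
$$r[a,b)\le d[a,b)+\beta\qquad\text{whenever } h\le a\le b\le h'. \tag{3}$$

Let $t\in\{h,\dots,h'\}$ be the largest index with $d[h,t)\le2\beta$, and consider a block $i$ with $h\le i<t$. By (3), $r[h,i+1)\le3\beta$, so the anchor is alive at $i$. By (1), every vertex of piece $i$ has offset within $2\beta+W\le3\beta$ of $\Delta$. Thus piece $i$ lies in the band.

Put the remaining blocks $[t,h')$ into $S$. If there are any, then $d[h,t+1)>2\beta$, and (3) gives
$$r[t,h')\ \le\ W+\beta+d[t+1,h')\ \le\ d[h,t+1)+d[t+1,h')\ =\ d[h,h').$$
Summing over the intervals gives $r(S)\le d$. ∎

Now pass through the vertices $(x_i,p_i)$, using routing shortcuts for $i\in S$ and band shortcuts for $i\notin S$. By (2),
$$v_R[n]\le d+2r(S)\le3d.$$

### 3.6 Running Time and Proof of Theorem 1.1

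**Centers.** We have $\sum_j(|B_j|+1)=O(N)$, and each segment enters the pool with probability $1/T$. Preprocessing the pool and comparing it with all blocks therefore take $\tilde O(N^2/T)$ expected time.

**Probes.** Block $h$ is a probe with probability at most $1/T$, and then costs $\tilde O(|U_h|N)$. The expected total is $\tilde O(N^2/T)$.

**Bands.** Condition on the pool and fix $i$. The blocks $h\le i$ with $r[h,i+1)\le3\beta$ have total radius at most $3\beta$. In expectation, at most $3\beta/(TW)=6\lambda$ of them are probes, so at most $6\lambda k+1=\tilde O(T)$ anchors are alive at $i$. A band has at most $6\beta+1=\tilde O(TW)$ vertices per column. All bands together take $\tilde O(NT^2W)$ expected time.

**Routing and recovery.** Routing takes $\tilde O(N)$ time per block, or $\tilde O(N^2/W)$ in total. The final alignments take $O(NW)$ time because $|U_i|\le W$.

The expected running time is thus
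$$\tilde O\!\left(\frac{N^2}{T}+\frac{N^2}{W}+NT^2W\right)=\tilde O(N^{7/4}).$$
Amplification proves Theorem 1.1. ∎

## 4 The Metric-Weighted Algorithm

We run the same algorithm with mass in place of length. Characters of tiny mass could put too many rows into a band, so we first add a small amount to every edit cost. We pay for this by processing a random $1/T$ fraction of the blocks exactly.

From now on, $T=\lceil N^{1/5}\rceil$ and $W=T^2$. The parameters $\lambda,k,\beta$ are defined by the same formulas as before.

### 4.1 Reducing to Costs of at Least One

**Lemma 4.1.** *In $O(N\log N)$ time we can compute a number $E$ with $d\le E\le(N^2+1)d$, where $d=\mathsf{ed}^w(X,Y)$.*

*Proof.* Let $0=\theta_0<\theta_1<\dots<\theta_s$ list zero and the distinct masses of the input characters. Put $\gamma_j=\theta_{j+1}-\theta_j$ for $j<s$, and $\gamma_s=\infty$.

Let $c_j$ be the cost of pairing, in order, the characters of mass above $\theta_j$ in $X$ with those in $Y$. Set $c_j=\infty$ if their numbers differ. Each $c_j$ can be computed in $O(N)$ time. Deleting or inserting all other characters shows that $d\le c_j+N\theta_j$. Moreover,
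$$\gamma_j>d\quad\Longrightarrow\quad c_j\le d. \tag{4}$$
Indeed, pairing a character of mass above $\theta_j$ with a gap, or with a character of mass at most $\theta_j$, costs at least $\gamma_j$. If $\gamma_j>d$, an optimal alignment must therefore contain all the pairs counted by $c_j$.

Call $j$ a *record* if $\gamma_j>\gamma_\ell$ for all $\ell<j$, and say that $j$ *passes* if $c_j\le\gamma_j$. The first record is $0$. The last is $s$, which passes because $c_s=0$. Binary search over the records thus finds a passing record $j$ such that either $j=0$ or the preceding record $j'$ fails.

In the second case, (4) gives $\gamma_{j'}\le d$, so $\gamma_\ell\le d$ for all $\ell<j$. In both cases $\theta_j\le Nd$. Also $c_j\le d$: use (4) if $\gamma_j>d$, and the fact that $j$ passes otherwise. Return $E=c_j+N\theta_j$. ∎

The rest of the section establishes the following statement.

**Proposition 4.2.** *Suppose all nonzero values of the metric are at least $1$. There is an algorithm that returns an alignment in $\tilde O(N^{9/5})$ expected time. If the distance $d$ satisfies $3NT\le d\le7NT$, the alignment costs at most $(3-1/T)d$ with probability at least $3/4$.*

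To apply it to an arbitrary metric $w$, try every guess $G=E/2^\ell$ for integers $0\le\ell\le\log_2(N^2+1)$. For each guess, set $\kappa=6NT/G$ and run Proposition 4.2 with
$$w'(a,b)=\kappa\,w(a,b)+1\quad(a\ne b),\qquad w'(a,a)=0.$$
This is a sum of two metrics and hence a metric. Return the alignment of least $w$-cost over all guesses.

Some guess has $d\le G\le2d$, and then $3NT\le\kappa d\le6NT$. An alignment has at most $N$ edits, so $d'=\mathsf{ed}^{w'}(X,Y)$ satisfies
$$3NT\le\kappa d\le d'\le\kappa d+N\le7NT.$$
With probability at least $3/4$, the alignment $\mathcal A$ returned for this guess has
$$\kappa\operatorname{cost}_w(\mathcal A)\le\operatorname{cost}_{w'}(\mathcal A)\le\Bigl(3-\frac1T\Bigr)(\kappa d+N)\le3\kappa d-\frac{\kappa d}{T}+3N\le3\kappa d.$$
So Proposition 4.2 and amplification imply Theorem 1.2.

### 4.2 Adapting the Algorithm

Assume that all nonzero costs are at least $1$, and put $D=7NT$. We make three changes to Sections 3.2–3.4.

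**Cut by mass.** Partition each of $X$ and $Y$ greedily. If the next character has mass above $W$, it forms a *heavy* block by itself. Otherwise, the next block is the longest prefix of the remainder with mass at most $W$. Every block has length at most $W$, and any two consecutive blocks have total mass above $W$.

The blocks of $X$ are the $U_i$. Let the $y_j$ be the cut positions of $Y$, including $0$ and $n$. The segment $B_j$ is the longest substring that starts at $y_j$ and has mass at most $3W$.

A heavy block $U_i$ is its own center, with $r_i=0$. We propagate through its single character by ordinary dynamic programming. Every other block chooses its center from the pool as before, so $r_i\le\mu(U_i)\le W$.

**Restrict the rows.** Let $I_i$ be the interval of rows $y$ with
$$\mu(X[0,x_i))-D\ \le\ \mu(Y[0,y))\ \le\ \mu(X[0,x_{i+1}))+D.$$
At block $i$, keep only the shortcuts with $p,q\in I_i$. We store $v_{i+1}$ only on $I_i$ and treat its other entries as $\infty$. If $v_R[n]=\infty$, we return the alignment that deletes $X$ and inserts $Y$.

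**Mark some blocks.** Mark each $U_i$ with probability $1/T$, independently of all other choices. For a marked block, also add shortcuts of weight $\mathsf{ed}(U_i,Y[p,q))$ for all $p\le q$ in $I_i$. We apply them by propagating through $U_i$ with ordinary dynamic programming.

### 4.3 The Approximation Factor

Assume $3NT\le d\le D$, and split an optimal path into pieces as in Section 3.1. By (1), all its offsets have absolute value at most $D$. Hence $p_i,p_{i+1}\in I_i$, and the row restriction keeps all shortcuts between consecutive vertices $(x_i,p_i)$.

Property (P) still holds. A critical block $h$ has positive radius, so it is not heavy. By (1),
$$\mu(V_h)\le\mu(U_h)+d_h<2W.$$
Let $y_j$ be the last cut with $y_j\le p_h$. Then $Y[y_j,p_h)$ is empty or a proper prefix of a block, so its mass is at most $W$. This bounds the offset difference in (P). It also gives $\mu(Y[y_j,p_{h+1}))\le3W$, so $V_h$ is a substring of $B_j$.

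The proofs of Lemmas 3.1 and 3.2 use only (1), (P), the bound $r_i\le W$, and the rules for choosing centers, probes, and bands. Heavy blocks are never critical, so both proofs apply unchanged. With probability at least $7/8$ we obtain a set $S$ with $r(S)\le d$, and all pieces outside $S$ lie in bands.

Condition on the pool and the probes, which determine $S$. Let $Z$ be the total radius of the marked blocks in $S$. Then
$$\mathbb E Z=\frac{r(S)}T,\qquad \operatorname{Var}Z\le\frac1T\sum_{i\in S}r_i^2\le\frac{Wd}{T}.$$
By Chebyshev's inequality, for sufficiently large $N$,
$$\Pr\Bigl[Z<\frac{r(S)}T-\frac d{2T}\Bigr]\le\frac{4WT}{d}\le\frac{4W}{3N}\le\frac18.$$
Only the unmarked blocks of $S$ need to be routed. So with overall probability at least $3/4$,
$$v_R[n]\ \le\ d+2\bigl(r(S)-Z\bigr)\ \le\ d+2\Bigl(1-\frac1T\Bigr)r(S)+\frac dT\ \le\ \Bigl(3-\frac1T\Bigr)d.$$

### 4.4 Running Time and Proof of Theorem 1.2

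None of the following bounds depends on the value of $d$.

**Centers, probes, and marks.** Six consecutive blocks of $Y$ have total mass above $3W$, so each character lies in at most six segments. Thus $\sum_j(|B_j|+1)=O(N)$ again, and centers and probes take $\tilde O(N^2/T)$ expected time. A marked block costs $O(|U_i|N)$, which adds $O(N^2/T)$ in expectation.

**Bands and recovery.** Every character has mass at least $1$. In each column, a band therefore occupies an interval of at most $6\beta+1$ rows, which we find by binary search on prefix masses. The expected number of anchors alive at a block is still $\tilde O(T)$. So bands take $\tilde O(NT^2W)$ expected time, and recovery takes $O(NW)$ time.

**Routing.** Fix a row $y$. The indices $i$ with $y\in I_i$ are consecutive, and the blocks strictly between the first and the last have total mass at most $2D$. Any two consecutive blocks have mass above $W$, so there are at most $4D/W+3$ such indices. By Lemma 2.2, routing takes time
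$$\tilde O\Bigl(N+\sum_i|I_i|\Bigr)=\tilde O(ND/W)=\tilde O(N^2T/W).$$

With $W=T^2$, the expected total is
$$\tilde O\!\left(\frac{N^2}{T}+NT^4\right)=\tilde O(N^{9/5}).$$
This proves Proposition 4.2, and with it Theorem 1.2. ∎
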